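\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pad}{P_{\rm ad}}
\newcommand{\Phy}{P_{\rm hy}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Convergence theory for monolithic two-level Schwarz preconditioners
for Stokes, mixed elasticity, and linearised Navier--Stokes problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

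\begin{document}
\maketitle

\begin{abstract}
We prove scalability of the monolithic two-level overlapping Schwarz preconditioner introduced by Klawonn and Pavarino in 1998. For fixed relative overlap $\delta/H$, GMRES converges at a rate independent of the mesh size, the number of subdomains, and the Poisson ratio. The preconditioned operator has condition number $O((H/\delta)^4)$ in the $H^1\times L^2$ norm. The theory covers the additive and hybrid versions of the method, and also linearised Navier--Stokes problems when the coarse mesh is fine enough.

The assumptions are verified for Taylor--Hood elements with the standard coarse space. We treat small relative overlap in two and three dimensions, and arbitrary relative overlap for barycentrically refined coarse meshes in two dimensions. To our knowledge, these are the first convergence bounds for this preconditioner with continuous pressures.

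The proof adapts a commutator argument of Galkowski and Spence for the Helmholtz equation, and applies it on auxiliary subdomains that are larger than those used by the algorithm.
\end{abstract}

\section{Introduction}

\subsection{Context and motivation}

A saddle-point system can be preconditioned by treating its velocity and pressure blocks separately, or \emph{monolithically}, by solving smaller saddle-point problems of the same type. Klawonn and Pavarino \cite{KP98,KP00} proposed the basic monolithic domain-decomposition method: solve a Stokes problem on each overlapping subdomain, solve one on a coarse mesh, add the results, and accelerate with GMRES. Their experiments indicate convergence independent of the mesh size, the number of subdomains, and the Poisson ratio; see also \cite[Chapter 9]{TW}. Descendants of this method are used in large parallel flow computations \cite{HHK,KR}. Proving the observed behaviour has remained an open problem. The difficulty is that the local and coarse solves are oblique projections, so classical Schwarz theory does not apply.

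The closest rigorous results avoid this difficulty by reduction to a positive-definite problem. Dohrmann and Widlund \cite{DW} and Cai, Pavarino, and Widlund \cite{CPW} take discontinuous pressures, eliminate them, and analyse Schwarz methods for the resulting displacement system. In the multigrid setting, Kanschat and Mao \cite{KM} use nested divergence-free subspaces. Taylor--Hood elements have neither discontinuous pressures nor nested discretely divergence-free subspaces. The theory of Cai and Widlund \cite{CW} allows indefiniteness, but only in lower-order terms.

For the Helmholtz equation, Galkowski and Spence \cite{GS} recently gave a two-level analysis that needs no coercivity (see \cite{GST} for later developments). They show that local solves, glued with a partition of unity, invert the operator up to a commutator that gains a derivative. This commutator is then small on the coarse Galerkin error, by duality. We use this idea to obtain three results.
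\begin{enumerate}
\item The additive preconditioner of \cite{KP98} and its hybrid version are scalable for the Stokes problem. No weights are inserted, and the standard coarse space is used.
\item The same bounds hold for mixed elasticity, uniformly up to the incompressible limit.
\item They also hold for every well-posed Oseen or Newton linearisation of the Navier--Stokes equations, once the coarse mesh is fine enough.
\end{enumerate}
The restrictions on the overlap under which we prove this are listed in \S\ref{sec:introTH}.

\subsection{Informal statement of the main result}

\subsubsection{The saddle-point problem}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polyhedron. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\Omega)$, and $|v|_1:=\|\nabla v\|$. Functions on subsets of $\Omega$ are extended by zero, and $L^2_0$ denotes the functions of mean zero. Let
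\[
V:=H^1_0(\Omega)^d,\quad Q:=L^2_0(\Omega),\quad X:=V\times Q,\quad
\|(u,p)\|_X^2:=|u|_1^2+\|p\|^2 .
\]
Let $a(u,v)$ be either $(\nabla u,\nabla v)$ or $2(\varepsilon(u),\varepsilon(v))=(\nabla u,\nabla v)+(\Div u,\Div v)$, and let $b(v,q):=-(\Div v,q)$. For $0\le t\le1$, define the symmetric form
\[
B_t\big((u,p),(v,q)\big):=a(u,v)+b(v,p)+b(u,q)-t^2(p,q).
\]
The Stokes problem is $t=0$. In elasticity $t^2$ is the ratio of the Lam\'e parameters, and $t\to0$ as the Poisson ratio tends to $1/2$.

\subsubsection{The discrete problem and the preconditioners}\label{sec:prec}

Let $X_h=V_h\times Q_h\subset X$ be a finite-dimensional \emph{fine space}, and let $X_0=V_0\times Q_0\subset X_h$ be a \emph{coarse space} with meshwidth $H$. Let $\Omega_1,\dots,\Omega_N\subset\Omega$ be an open cover of $\Omega$ by subdomains of diameter $O(H)$ with overlap $\delta$. For $1\le i\le N$, the local space $X_i=V_i\times Q_i$ consists of the elements of $X_h$ that vanish outside $\overline{\Omega_i}$. In particular, local pressures have mean zero on $\Omega_i$.

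For $0\le i\le N$, define $P_i:X_h\to X_i$ by
\begin{equation}\label{eq:Pi}
B_t(P_ix,y)=B_t(x,y)\quad\text{for all }y\in X_i.
\end{equation}
The additive and hybrid preconditioned operators are
\begin{equation}\label{eq:P}
\Pad:=P_0+\sum_{i=1}^NP_i,\qquad \Phy:=P_0+\sum_{i=1}^NP_i(I-P_0).
\end{equation}
If $\mathsf K$ is the Galerkin matrix on $X_h$, $\mathsf R_i^T$ represents the inclusion $X_i\subset X_h$, and $\mathsf K_i:=\mathsf R_i\mathsf K\mathsf R_i^T$, then $\Pad$ has the matrix $\big(\sum_{i=0}^N\mathsf R_i^T\mathsf K_i^{-1}\mathsf R_i\big)\mathsf K$.

\subsubsection{The main result}

\begin{theorem}[Informal version of Theorem \ref{thm:main}]\label{thm:informal}
Suppose that

(a) the fine, coarse, and local pairs are inf-sup stable, and the fine pair has a local Fortin projection,

(b) the coarse space has the usual approximation properties, and

(c) the coarse velocities detect the pressures that the local solves map into the coarse space.

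If $\Omega$ is simply connected, or if $H$ is small enough, then for $P\in\{\Pad,\Phy\}$,
\begin{equation}\label{eq:main}
\|P\|_{X\to X}\le C\quad\text{and}\quad
\|(P+\lambda)^{-1}\|_{X\to X}\le C(H/\delta)^4\quad\text{for all }\lambda\ge0,
\end{equation}
with $C$ independent of $h,H,\delta,N$, and $t$. Hence there is an integer $n$, depending on these five parameters only through $H/\delta$, such that the residuals of GMRES for $P$ in the $X$ inner product satisfy
\begin{equation}\label{eq:gmres}
\|r^j\|_X\le2^{-\lfloor j/n\rfloor}\|r^0\|_X,\qquad j\ge0.
\end{equation}
\end{theorem}

Four comments on this statement follow.

(i) The case $\lambda=0$ of \eqref{eq:main} bounds the condition number, which alone does not control GMRES. The bound for all $\lambda\ge0$ prevents the spectrum and pseudospectra from surrounding the origin.

(ii) The bound \eqref{eq:gmres} also holds if GMRES is restarted every $n$ steps. For GMRES in the Euclidean inner product on a quasi-uniform mesh, norm equivalence multiplies the right-hand side by a power of $h^{-1}$, which costs $O(n\log h^{-1})$ further iterations.

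(iii) We do not claim that the exponent $4$ is sharp, and the proof gives no useful formula for $n$ in terms of $H/\delta$.

(iv) Theorem \ref{thm:NS} gives the same conclusions for linearised Navier--Stokes problems. There the threshold on $H$ depends on the flow, and thus on the Reynolds number.

\subsubsection{The main result applied to Taylor--Hood elements}\label{sec:introTH}

\begin{corollary}[Informal version of Corollary \ref{cor:TH}]\label{cor:informal}
Let the fine and coarse spaces be lowest-order Taylor--Hood spaces on nested meshes. Suppose that the overlap is at least three layers of fine elements, and that the Taylor--Hood pair is stable on each subdomain. Then Theorem \ref{thm:informal} applies in each of the following cases.

(A) The subdomains are enlargements of non-overlapping unions of coarse elements (for $d=3$, boxes for example), and $\delta/H$ is below a fixed constant.

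(B) $d=2$, the coarse mesh is a barycentric refinement, and $H/\delta$ is bounded. The subdomains need not be aligned with the coarse mesh.
\end{corollary}

Case (A) is the usual way of building subdomains, in the small-overlap regime. We do not cover overlaps of one or two layers, large relative overlap on general coarse meshes, or the energy-minimising coarse spaces of \cite{HHK}.

\subsection{Discussion of the proof and the auxiliary subdomains}

Suppose that $(P+\lambda)x$ is much smaller than $x=(u,p)$. We reach a contradiction in three stages.

First, changing the sign of the second equation makes the form positive semidefinite \cite[\S3]{BGL} and leaves every $P_i$ unchanged. This shows that the \emph{velocities} of all the $P_ix$ are small. The computation is a degenerate form of the classical fact that a product of two strictly accretive matrices has no negative eigenvalue \cite{BJ}. It says nothing about the pressures, so we learn only that $u$ nearly solves the homogeneous Stokes equations on each $\Omega_i$, with a different pressure on each.

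Second, we use the idea of \cite{GS} to show that such a $u$ is close to $V_0$. Gluing local Stokes solutions with cutoffs at scale $L$ leaves a commutator bounded by $L^{-1}$ times the $L^2$ norm of the test velocity. On coarse Galerkin errors this produces a factor $(H/L)^s$ for some $s>0$. The cutoffs of the actual subdomains have $L=\delta\le H$, so this factor is not small. We therefore make the local solves on auxiliary subdomains of size $L\gg H$, which occur only in the proof. Information is passed from the actual subdomains to the auxiliary ones by splitting a vector potential, as in Lions' treatment of the continuous Stokes problem \cite{Lions}.

Third, the coarse equations force $u$ to be small. What remains is a problem for the pressure alone, and this is the role of condition (c).

\paragraph{Outline of the paper.}
The assumptions are collected in \S\ref{sec:ass}, and \S\ref{sec:main} proves the abstract theorems. In \S\ref{sec:TH} we check the assumptions on the spaces for Taylor--Hood elements, and in \S\ref{sec:pres} we check condition (c). The results are assembled in \S\ref{sec:cor}. Appendix \ref{app:gmres} derives \eqref{eq:gmres} from \eqref{eq:main}, and Appendix \ref{app:facts} lists the known facts about Lipschitz domains that we use.

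\section{Statement of the abstract assumptions}\label{sec:ass}

Fix $C_0\ge1$ and $s\in(0,1/2)$. Let $0<\delta\le H$ and $\kappa:=H/\delta$. The \emph{divergence constant} of an open set $\omega$ is the least $C$ such that every $g\in L^2_0(\omega)$ equals $\Div v$ for some $v\in H^1_0(\omega)^d$ with $|v|_1\le C\|g\|$. Suprema of quotients are over nonzero elements.

\subsection{The subdomains}

Let $\Pi_iq$ equal $q$ minus its mean over $\Omega_i$ on $\Omega_i$, and zero elsewhere. Thus $\Pi_i$ is the orthogonal projection onto $L^2_0(\Omega_i)$.

\begin{assumption}[Overlap and local stability]\label{ass:sub}
Each $\Omega_i$ has diameter at most $C_0H$, and each point lies in at most $C_0$ subdomains. There are $\chi_i\in C^2(\overline\Omega)$, vanishing on $\Omega\setminus\Omega_i$, with $\sum_i\chi_i=1$ and $|\nabla^j\chi_i|\le C_0\delta^{-j}$ for $j=0,1,2$. Moreover,
\begin{equation}\label{eq:localinfsup}
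\|\Pi_iq\|\le C_0\sup_{v\in V_i}\frac{b(v,q)}{|v|_1}\quad\text{for all }q\in Q_h,\ 1\le i\le N.
\end{equation}
The boundaries $\partial\Omega_i$ have measure zero.
\end{assumption}

\subsection{The fine space}

\begin{assumption}[Local Fortin projection]\label{ass:fine}
There are a linear map $F:V\to V_h$ and finitely many open sets $\sigma_\nu\subset\Omega$ with the following properties.

(a) $Fv=v$ on $V_h$, and $|Fv|_1\le C_0|v|_1$ and $b(Fv,q)=b(v,q)$ for all $v\in V$, $q\in Q_h$.

(b) $Fv\in V_i$ whenever $v\in V$ vanishes outside $\supp\chi_i$. For each $\nu$ there is $i(\nu)\ge1$ such that $F$ maps $H^1_0(\sigma_\nu)^d$ into $V_{i(\nu)}$.

(c) Each $\sigma_\nu$ has diameter at most $C_0H$ and divergence constant at most $C_0$, and each point lies in at most $C_0$ of these sets. For all $g\in L^2(\Omega)$,
\[
\min_{q\in Q_h+\R}\|g-q\|^2\le C_0\sum_\nu\min_{q\in Q_h+\R}\|g-q\|^2_{L^2(\sigma_\nu)}.
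\]
\end{assumption}

In \S\ref{sec:TH} the $\sigma_\nu$ are the vertex stars of the fine mesh.

\subsection{The coarse space}

Let $\|\cdot\|_{1-s}$ be the norm of the real interpolation space $(L^2(\Omega)^d,V)_{1-s,2}=H^{1-s}_0(\Omega)^d$. By the definition of this space, for $v\in V$ and $L>0$,
\begin{equation}\label{eq:K}
\inf_{v'\in V}\big(|v'|_1+L^{-1}\|v-v'\|\big)\le C_sL^{-s}\|v\|_{1-s},
\qquad \|v\|_{1-s}\le C_s\|v\|^s|v|_1^{1-s}.
\end{equation}

\begin{assumption}[Stability and approximation]\label{ass:coarse}\

(a) $\|q\|\le C_0\sup_{v\in V_0}b(v,q)/|v|_1$ for all $q\in Q_0$.

(b) Let $S_0:X\to X_0$ be the Galerkin projection for the Stokes form $B_0$. For all $y\in X$, the velocity $e$ of $(I-S_0)y$ satisfies $\|e\|_{1-s}\le C_0H^s\|y\|_X$.

(c) Every $y\in X_h$ equals $\sum_{i=0}^Ny_i$ with $y_i\in X_i$ and $\sum_{i=0}^N\|y_i\|_X^2\le C_0\kappa^2\|y\|_X^2$.
\end{assumption}

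Part (b) plays the role of the $L^2$ bound on the coarse error in \cite{GS}. The last assumption is condition (c) of Theorem \ref{thm:informal}.

\begin{assumption}[The pressure condition]\label{ass:pres}
For all $\alpha\in\{0,1\}$, $\lambda\ge0$, $p\in Q_h$, and $q_0\in Q_0$, we have $\|p\|\le C_0\,\epsilon$, where
\begin{equation}\label{eq:eps}
\epsilon:=\Big\|\lambda p+\sum_{i=1}^N\Pi_ip+q_0\Big\|
+\sup_{v\in V_0}\frac{b(v,p-\alpha q_0)}{|v|_1}.
\end{equation}
\end{assumption}

The case $\alpha=1$ is used for $\Pad$ and the case $\alpha=0$ for $\Phy$.

\section{The main abstract results and their proofs}\label{sec:main}

\subsection{Statement of the main abstract results}

\begin{theorem}[Stokes and mixed elasticity]\label{thm:main}
There are $C,H_0>0$, depending only on $\Omega$, $s$, and $C_0$, with the following property. Let the assumptions of \S\ref{sec:ass} hold, and suppose that $H\le H_0$ or that $\Omega$ is simply connected. Then \eqref{eq:main} holds for $P\in\{\Pad,\Phy\}$ and all $t\in[0,1]$. Furthermore, \eqref{eq:gmres} holds with $n$ depending only on $C$ and an upper bound for $\kappa$.
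\end{theorem}

\begin{theorem}[Lower-order terms]\label{thm:NS}
Let the assumptions of \S\ref{sec:ass} hold. Let $c$ be a bilinear form on $V$ and put $B^c((u,p),(v,q)):=B_0((u,p),(v,q))+c(u,v)$. Suppose that, for all $u,v\in V$ and $x\in X$,
\begin{equation}\label{eq:c}
|c(u,v)|\le C_1\min\big\{|u|_1\|v\|_{1-s},\ \|u\|_{1-s}|v|_1\big\},\qquad
\|x\|_X\le C_1\sup_{y\in X}\frac{B^c(x,y)}{\|y\|_X}.
\end{equation}
There is $c_1>0$, depending only on $\Omega,s,C_0,C_1$, such that if $H^s\kappa^4\le c_1$, then \eqref{eq:Pi}--\eqref{eq:P} are well defined with $B^c$ in place of $B_t$. The resulting operators satisfy the conclusions of Theorem \ref{thm:main} with $2C$ in place of $C$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

In this subsection $\lesssim$ hides constants depending only on $\Omega$, $s$, and $C_0$. If sets $\omega_j$ have bounded overlap and $g_j$ vanishes outside $\omega_j$, then
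\[
\Big\|\sum_jg_j\Big\|^2\lesssim\sum_j\|g_j\|^2
\quad\text{and}\quad\sum_j\|g\|^2_{L^2(\omega_j)}\lesssim\|g\|^2.
\]
We use these bounds without further comment. Let $J(u,p):=(u,-p)$. Then $JX_i=X_i$ for each $i$, and
\begin{equation}\label{eq:J}
B_t(x,Jx)=a(u,u)+t^2\|p\|^2\ge|u|_1^2+t^2\|p\|^2\quad\text{for }x=(u,p).
\end{equation}

\begin{lemma}[Consequences of the inf-sup conditions]\label{lem:basic}
For $Y\in\{X_h,X_0,\dots,X_N\}$,
\begin{equation}\label{eq:infsup}
\|x\|_X\lesssim\sup_{y\in Y}\frac{B_t(x,y)}{\|y\|_X}\quad\text{for all }x\in Y.
\end{equation}
The operators $S_0$, $P_0$, $\sum_{i\ge1}P_i$, $\Pad$, and $\Phy$ have norm $\lesssim1$, and
\begin{equation}\label{eq:frame}
\kappa^{-2}\|x\|_X^2\lesssim\sum_{i=0}^N\|P_ix\|_X^2\lesssim\|x\|_X^2\quad\text{for all }x\in X_h.
\end{equation}
\end{lemma}

\begin{proof}
Let $x=(u,p)\in Y$. There is $(v,0)\in Y$ with $b(v,p)=\|p\|^2$ and $|v|_1\lesssim\|p\|$. For $X_h$ this follows from Assumption \ref{ass:fine}(a) and the finite divergence constant of $\Omega$. For the other spaces it follows from Assumption \ref{ass:coarse}(a) and \eqref{eq:localinfsup}. Testing with $y=Jx+\tau(v,0)$ for a small fixed $\tau>0$ gives \eqref{eq:infsup}.

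Hence $S_0$ and $P_0$ are bounded, and $\|P_ix\|_X\lesssim\|\nabla u\|_{L^2(\Omega_i)}+\|p\|_{L^2(\Omega_i)}$ for $x\in X_h$ and $i\ge1$. This gives all the upper bounds. If $y=\sum_iy_i$ as in Assumption \ref{ass:coarse}(c), then $B_t(x,y)=\sum_iB_t(P_ix,y_i)$. The lower bound in \eqref{eq:frame} now follows from \eqref{eq:infsup} and the Cauchy--Schwarz inequality.
\end{proof}

The next lemma contains the commutator argument. The number $L_0$ is defined in Appendix \ref{app:facts}. It depends only on $\Omega$, and is infinite if $\Omega$ is simply connected.

\begin{lemma}[Local Stokes solutions are close to the coarse space]\label{lem:key}
Let $u\in V_h$. Suppose that there are $r_i\in Q_h$ and $\eta_i,\beta\ge0$ such that
\begin{align}
|a(u,v)+b(v,r_i)|&\le\eta_i|v|_1&&\text{for all }v\in V_i,\ 1\le i\le N,\label{eq:hyp1}\\
|b(u,q)|&\le\beta\|q\|&&\text{for all }q\in Q_h.\label{eq:hyp2}
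\end{align}
Let $\eta^2:=\sum_i\eta_i^2$. Then, for $H\le L<L_0$,
\[
\min_{v_0\in V_0}|u-v_0|_1\lesssim\gamma+\beta,\quad\text{where}\quad
\gamma:=(L/\delta)^2\eta+(H/L)^s|u|_1.
\]
\end{lemma}

\begin{proof}
Define $\rho(v):=a(u,Fv)$ for $v\in V$, so that $|\rho(v)|\lesssim|u|_1|v|_1$. By \eqref{eq:hyp1} and Assumption \ref{ass:fine}(a),
\begin{equation}\label{eq:rho}
|\rho(v)+b(v,r_i)|\lesssim\eta_i|v|_1\quad\text{whenever }v\in V\text{ and }Fv\in V_i.
\end{equation}

\emph{Step 1: local solves on the auxiliary subdomains.}
Let $\omega_\ell$ and $\theta_\ell$ be the cover and partition of unity at scale $L$ from Lemma \ref{lem:cover}. Let $z_\ell\in H^1_0(\omega_\ell)^d$ and $\pi_\ell\in L^2_0(\omega_\ell)$ solve the Stokes problem
\begin{equation}\label{eq:aux}
\Div z_\ell=0,\qquad(\nabla z_\ell,\nabla v)=\rho(v)+b(v,\pi_\ell)\quad\text{for all }v\in H^1_0(\omega_\ell)^d.
\end{equation}
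Let $w_\ell$ be the Riesz representative of $\rho$ in $H^1_0(\omega_\ell)^d$. Since $\omega_\ell$ has divergence constant $\lesssim1$, we have $|z_\ell|_1+\|\pi_\ell\|\lesssim|w_\ell|_1$. Also
$\sum_\ell|w_\ell|_1^2=\rho(\sum_\ell w_\ell)\lesssim|u|_1(\sum_\ell|w_\ell|_1^2)^{1/2}$. Therefore
\begin{equation}\label{eq:auxbound}
\sum_\ell\big(|z_\ell|_1^2+\|\pi_\ell\|^2\big)\lesssim|u|_1^2.
\end{equation}

\emph{Step 2: the auxiliary velocities are small.}
Let $\zeta^2:=\sum_\ell|z_\ell|_1^2$. By Lemma \ref{lem:cover}, $z_\ell=\curl\psi_\ell$ with $\psi_\ell\in H^2_0(\omega_\ell)$, and $\psi:=\sum_\ell\psi_\ell$ satisfies $\|\nabla^j\psi\|\lesssim L^{2-j}\zeta$ for $j=0,1,2$. The field $v_i:=\curl(\chi_i\psi)\in V$ is divergence free and vanishes outside $\supp\chi_i$. So $b(v_i,r_i)=0$ and $Fv_i\in V_i$. Since $\delta\le L$, the product rule gives $\sum_i|v_i|_1^2\lesssim(L/\delta)^4\zeta^2$. Taking $v=z_\ell$ in \eqref{eq:aux} and using \eqref{eq:rho}, we find
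\[
\zeta^2=\rho(\curl\psi)=\sum_{i=1}^N\rho(v_i)\lesssim\sum_{i=1}^N\eta_i|v_i|_1\lesssim(L/\delta)^2\eta\,\zeta.
\]
Thus $\zeta\lesssim\gamma$.

\emph{Step 3: the commutator.}
Let $\pi:=\sum_\ell\theta_\ell\pi_\ell$ and $R(v):=\rho(v)+b(v,\pi)$. The difference
\[
b(v,\theta_\ell\pi_\ell)-b(\theta_\ell v,\pi_\ell)=(\pi_\ell\nabla\theta_\ell,v)
\]
contains no derivative of $v$. Testing \eqref{eq:aux} with $\theta_\ell v$ and summing gives
\[
R(v)=\sum_\ell(\theta_\ell\nabla z_\ell,\nabla v)
+\sum_\ell\big[(\nabla z_\ell,v\otimes\nabla\theta_\ell)+(\pi_\ell\nabla\theta_\ell,v)\big].
\]
By Step 2 and \eqref{eq:auxbound}, for all $v\in V$,
\begin{equation}\label{eq:R}
|R(v)|\lesssim\gamma|v|_1+L^{-1}|u|_1\|v\|\qquad\text{and}\qquad|R(v)|\lesssim|u|_1|v|_1.
\end{equation}
The second bound comes from the definition of $R$ and $\|\pi\|\lesssim|u|_1$.

\emph{Step 4: $\pi$ is close to a discrete pressure.}
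Let $d_\nu:=\min_{m\in\R}\|\pi-r_{i(\nu)}-m\|_{L^2(\sigma_\nu)}$ and $\Delta^2:=\sum_\nu d_\nu^2$. By Assumption \ref{ass:fine}(c) there are $v^\nu\in H^1_0(\sigma_\nu)^d$ with $b(v^\nu,\pi-r_{i(\nu)})=d_\nu^2$ and $|v^\nu|_1\lesssim d_\nu$. The Poincar\'e inequality gives $\|v^\nu\|\lesssim Hd_\nu$. Let $v^{(i)}$ be the sum of the $v^\nu$ with $i(\nu)=i$, so that $Fv^{(i)}\in V_i$. By \eqref{eq:R} and \eqref{eq:rho},
\[
\Delta^2=R\Big(\sum_\nu v^\nu\Big)-\sum_{i=1}^N\big[\rho(v^{(i)})+b(v^{(i)},r_i)\big]
\lesssim\big(\gamma+(H/L)|u|_1+\eta\big)\Delta\lesssim\gamma\Delta.
\]
By Assumption \ref{ass:fine}(c) again, there are $\pi_h\in Q_h$ and $m\in\R$ with
\begin{equation}\label{eq:pih}
\|\pi-\pi_h-m\|\lesssim\gamma.
\end{equation}

\emph{Step 5: testing with coarse Galerkin errors.}
Let $\widetilde x:=(u,\pi_h)\in X_h$. Take $y\in X_h$ with $\|y\|_X=1$, and write $(e,g):=(I-S_0)y\in X_h$. By the symmetry of $B_0$ and since $Fe=e$,
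\[
B_0\big((I-S_0)\widetilde x,y\big)=B_0\big(\widetilde x,(e,g)\big)=R(e)+b(e,\pi_h+m-\pi)+b(u,g).
\]
The last two terms are $\lesssim\gamma+\beta$ in modulus, by \eqref{eq:pih} and \eqref{eq:hyp2}. By Assumption \ref{ass:coarse}(b) and \eqref{eq:K}, we can write $e=e'+e''$ in $V$ with
\[
|e'|_1+L^{-1}\|e''\|\lesssim(H/L)^s,\quad\text{and hence}\quad|e''|_1\lesssim1.
\]
Apply the first bound in \eqref{eq:R} to $e''$ and the second to $e'$. This gives $|R(e)|\lesssim\gamma$. By \eqref{eq:infsup}, $\|(I-S_0)\widetilde x\|_X\lesssim\gamma+\beta$, and we take $v_0$ to be the velocity of $S_0\widetilde x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:basic} and \ref{lem:gmres}, it suffices to prove that $\|x\|_X\lesssim\kappa^4\|f\|_X$, where $x\in X_h$, $\lambda\ge0$, and $f:=(P+\lambda)x$. Set
\[
(\widehat x,y_0,\alpha):=
\begin{cases}
(x,\ P_0x,\ 1)&\text{if }P=\Pad,\\
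\big((I-P_0)x,\ (1+\lambda)P_0x,\ 0\big)&\text{if }P=\Phy.
\end{cases}
\]
In both cases $y_0\in X_0$ and
\begin{equation}\label{eq:f}
f=y_0+\sum_{i=1}^NP_i\widehat x+\lambda\widehat x,\qquad P_0\widehat x=\alpha y_0.
\end{equation}
In the hybrid case, applying $P_0$ to \eqref{eq:f} gives $\|P_0x\|_X\lesssim\|f\|_X+\|\widehat x\|_X$. So it is enough to show that $\|\widehat x\|_X\lesssim\kappa^4\|f\|_X$. By scaling we may assume that $\|\widehat x\|_X=1$, and then also that $\|f\|_X\le1$.

Write $\widehat x=(u,p)$ and $P_i\widehat x=(u_i,p_i)$ for $0\le i\le N$. Let $q_0$ be the pressure of $y_0$, so that $p_0=\alpha q_0$. The definition \eqref{eq:Pi} reads
\begin{align}
a(u,v)+b(v,p-p_i)&=a(u_i,v)&&\text{for all }v\in V_i,\label{eq:mom}\\
b(u,q)-t^2(p,q)&=b(u_i,q)-t^2(p_i,q)&&\text{for all }q\in Q_i.\label{eq:mass}
\end{align}

\emph{Step 1: the energy identity.}
Since $JX_i=X_i$, we have $B_t(\widehat x,JP_i\widehat x)=B_t(P_i\widehat x,JP_i\widehat x)$. Since $\alpha^2=\alpha$, we also have $B_t(\widehat x,Jy_0)=B_t(P_0\widehat x,JP_0\widehat x)$. Therefore
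\[
B_t(\widehat x,Jf)=\sum_{i=0}^NB_t(P_i\widehat x,JP_i\widehat x)+\lambda B_t(\widehat x,J\widehat x),
\]
and \eqref{eq:J} gives
\begin{equation}\label{eq:energy}
\sum_{i=0}^N\big(|u_i|_1^2+t^2\|p_i\|^2\big)\lesssim\|f\|_X.
\end{equation}

\emph{Step 2: the velocity.}
Split $q\in Q_h$ by Assumption \ref{ass:coarse}(c), and apply \eqref{eq:mass} to each piece. By \eqref{eq:energy}, condition \eqref{eq:hyp2} holds with $\beta\lesssim\kappa\|f\|_X^{1/2}+t^2$. By \eqref{eq:mom}, condition \eqref{eq:hyp1} holds with $r_i=p-p_i$ and $\eta\lesssim\|f\|_X^{1/2}$. Let $M\ge1$ satisfy $MH<L_0$, and let $v_0$ be the $|\cdot|_1$-orthogonal projection of $u$ onto $V_0$. Lemma \ref{lem:key} with $L=MH$ gives
\[
|u-v_0|_1\lesssim E,\quad\text{where}\quad E:=M^2\kappa^2\|f\|_X^{1/2}+M^{-s}+t^2.
\]
By \eqref{eq:mom} with $i=0$ and $v=v_0$,
\[
a(u,u)=a(u,u-v_0)+a(u_0,v_0)+b(u-v_0,p-p_0)-b(u,p-p_0).
\]
Since $|u|_1$, $|v_0|_1$, and $\|p-p_0\|$ are all $\lesssim1$, it follows that
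\begin{equation}\label{eq:u}
|u|_1^2\lesssim|u-v_0|_1+|u_0|_1+\beta\lesssim E.
\end{equation}

\emph{Step 3: the pressure.}
For $i\ge1$ we have $\Pi_ip_i=p_i$. So \eqref{eq:localinfsup} and \eqref{eq:mom} give
\[
\|\Pi_ip-p_i\|\lesssim\|\nabla u\|_{L^2(\Omega_i)}+|u_i|_1.
\]
The pressure of $f$ is $q_0+\sum_{i\ge1}p_i+\lambda p$. Hence the first term in \eqref{eq:eps} is $\lesssim|u|_1+\|f\|_X^{1/2}$. The second term obeys the same bound, by \eqref{eq:mom} with $i=0$. Assumption \ref{ass:pres} and \eqref{eq:u} then give $\|p\|^2\lesssim E$.

\emph{Step 4: conclusion.}
We have shown that $1=\|\widehat x\|_X^2\le C'E$, where $C'$ depends only on $\Omega,s,C_0$. Fix $M\ge1$ and $t_0\in(0,1]$ with $C'(M^{-s}+t_0^2)\le1/2$, and then $H_0$ with $MH_0<L_0$. If $\Omega$ is simply connected, then $MH<L_0$ holds for every $H$. For $t\le t_0$ we obtain $1\le2C'M^2\kappa^2\|f\|_X^{1/2}$, which is the required bound. For $t\ge t_0$, \eqref{eq:frame} and \eqref{eq:energy} give $1\lesssim\kappa^2t_0^{-2}\|f\|_X$ directly.
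\end{proof}

\subsection{Proof of Theorem \ref{thm:NS}}

We treat $c$ as a perturbation, following Schatz \cite{Schatz} and Cai and Widlund \cite{CW}. Constants may now also depend on $C_1$. Let $P_i$ and $P_i^c$ be the projections for $B_0$ and $B^c$.

\begin{proof}
Let $x_0=(u_0,p_0)\in X_0$ and $y\in X$, and let $e$ be the velocity of $(I-S_0)y$. Then
\[
B^c(x_0,S_0y)=B^c(x_0,y)-c(u_0,e),\qquad|c(u_0,e)|\lesssim H^s\|x_0\|_X\|y\|_X.
\]
So \eqref{eq:c} implies that $B^c$ satisfies \eqref{eq:infsup} on $X_0$ when $H$ is small. For $v_i\in V_i$ with $i\ge1$, the Poincar\'e inequality and \eqref{eq:K} give
\begin{equation}\label{eq:weak}
\|v_i\|_{1-s}\lesssim H^s|v_i|_1,\qquad
\Big\|\sum_{i\ge1}v_i\Big\|_{1-s}^2\lesssim H^{2s}\sum_{i\ge1}|v_i|_1^2.
\end{equation}
By the first bound, $B^c$ also satisfies \eqref{eq:infsup} on each local space when $H$ is small. Thus all the $P_i^c$ are well defined.

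Let $x=(u,p)\in X_h$, $P_ix=(u_i,p_i)$, and $\xi_i:=(P_i^c-P_i)x$. Then $B^c(\xi_i,(v,q))=c(u-u_i,v)$ for $(v,q)\in X_i$. For $i=0$, Assumption \ref{ass:coarse}(b) gives $\|\xi_0\|_X\lesssim H^s\|x\|_X$. For $i\ge1$, choose $(v_i,q_i)\in X_i$ with norm $\|\xi_i\|_X$ and $B^c(\xi_i,(v_i,q_i))\gtrsim\|\xi_i\|_X^2$. By \eqref{eq:weak} and \eqref{eq:frame},
\[
\sum_{i\ge1}\|\xi_i\|_X^2\lesssim c\Big(u,\sum_{i\ge1}v_i\Big)-\sum_{i\ge1}c(u_i,v_i)
\lesssim H^s\|x\|_X\Big(\sum_{i\ge1}\|\xi_i\|_X^2\Big)^{1/2}.
\]
Hence each operator in \eqref{eq:P} changes by $O(H^s)$ in norm when $B_0$ is replaced by $B^c$. If $H^s\kappa^4$ is small enough, Theorem \ref{thm:main} and a Neumann series give \eqref{eq:main} with $2C$. Lemma \ref{lem:gmres} then gives \eqref{eq:gmres}.
\end{proof}

\section{Assumptions \ref{ass:fine} and \ref{ass:coarse} are valid for Taylor--Hood elements}\label{sec:TH}

\subsection{Definition of the finite-element spaces}\label{sec:spaces}

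Let $\cT_H$ be a conforming, shape-regular, quasi-uniform simplicial mesh of $\Omega$ with meshwidth $H$. Let $\cT_h$ be a conforming shape-regular refinement of it, not necessarily quasi-uniform. In both meshes, every simplex is assumed to have a vertex in the open set $\Omega$. The spaces $V_h$ and $Q_h$ consist of the continuous piecewise-quadratic elements of $V$ and the continuous piecewise-linear elements of $Q$ on $\cT_h$. The spaces $V_0$ and $Q_0$ are defined in the same way on $\cT_H$.

For $S\subset\overline\Omega$, let $\cL(S)$ be the union of the closed fine elements that meet $S$. We assume that each $\Omega_i$ is the interior of a union of fine elements, that Assumption \ref{ass:sub} holds, and that
\begin{equation}\label{eq:layers}
\cL^3(\supp\chi_i)\subset\overline{\Omega_i},\qquad1\le i\le N.
\end{equation}
From now on, $\lesssim$ hides constants depending only on $\Omega$, $s$, the constant in Assumption \ref{ass:sub}, and the shape-regularity and quasi-uniformity constants.

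\subsection{Satisfying Assumption \ref{ass:fine} (the local Fortin projection)}

We use the construction of Diening, Storn, and Tscherpel \cite{DST}, and recall it in order to track supports. Let $\phi_\nu$ be the hat function of the vertex $\nu$, and let $\sigma_\nu$ be the interior of its support. For an edge $\mu\nu$ not contained in $\partial\Omega$, put
\[
\beta_{\mu\nu}:=\frac{\phi_\mu\phi_\nu}{(\phi_\mu,\phi_\nu)}\,(\nu-\mu)\in V_h.
\]
For an edge contained in $\partial\Omega$, put $\beta_{\mu\nu}:=\beta_{\mu\xi}+\beta_{\xi\nu}$, where $\xi$ is an interior vertex of a simplex containing the edge. In both cases $\beta_{\mu\nu}$ vanishes outside $\overline{\sigma_\mu\cup\sigma_\nu}$, and $(\beta_{\mu\nu},\nabla q)=q(\nu)-q(\mu)$ for $q\in Q_h$. Define
\[
\mathcal E_hg:=\sum_{\text{edges }\mu\nu}(g,\phi_\mu\nabla\phi_\nu-\phi_\nu\nabla\phi_\mu)\,\beta_{\mu\nu}.
\]
For $q\in Q_h$ we have $\nabla q=\sum_{\mu\nu}(q(\nu)-q(\mu))(\phi_\mu\nabla\phi_\nu-\phi_\nu\nabla\phi_\mu)$. This identity and scaling give, for $g\in V$,
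\begin{equation}\label{eq:E}
b(\mathcal E_hg,q)=b(g,q)\ \text{ for all }q\in Q_h,\qquad
|\mathcal E_hg|_1^2\lesssim\sum_{K\in\cT_h}(\diam K)^{-2}\|g\|^2_{L^2(K)}.
\end{equation}
Each edge bubble is tangent to the element faces on which it is nonzero. So $\Div\mathcal E_hg$ has mean zero on every element.

Let $\cI_h:V\to V_h$ be the Scott--Zhang projection \cite{SZ}. We write $\mathcal E_H$ and $\cI_H$ for the corresponding operators on $\cT_H$.

\begin{lemma}\label{lem:fine}
Assumption \ref{ass:fine} holds with $F:=\cI_h+\mathcal E_h(I-\cI_h)$ and a constant $\lesssim1$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{eq:E} and the local stability and approximation properties of $\cI_h$.

If $v$ vanishes outside a union $S$ of closed fine elements, then $\cI_hv$ and $\mathcal E_hv$ vanish outside $\cL(S)$. Hence $Fv$ vanishes outside $\cL^2(S)$. Take $S=\cL(\supp\chi_i)$. This set contains $\supp\chi_i$, and it contains $\sigma_\nu$ whenever $\nu\in\supp\chi_i$. Every vertex lies in some $\supp\chi_i$, so part (b) follows from \eqref{eq:layers}.

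The divergence constants in (c) are bounded by Lemma \ref{lem:star}. For the remaining inequality, let $q_\nu$ be the minimiser on $\sigma_\nu$ and put $q:=\sum_\nu q_\nu(\nu)\phi_\nu$. If $\mu$ is a vertex of $K$, norm equivalence for linear polynomials gives
\[
\|q-q_\mu\|_{L^2(K)}\lesssim\sum_{\nu\in K}\|q_\nu-q_\mu\|_{L^2(K)}\lesssim\sum_{\nu\in K}\|g-q_\nu\|_{L^2(K)}.
\]
The same bound follows for $\|g-q\|_{L^2(K)}$. Now square and sum over $K$.
\end{proof}

\subsection{Satisfying Assumption \ref{ass:coarse} (coarse stability and approximation)}

\begin{lemma}\label{lem:coarse}
Assumption \ref{ass:coarse} holds with a constant $\lesssim1$.
\end{lemma}

\begin{proof}
Part (a) follows from the Fortin operator $\cI_H+\mathcal E_H(I-\cI_H)$.

Part (b) is the Aubin--Nitsche argument. Given a functional $\ell$ of norm one on $H^{1-s}_0(\Omega)^d$, let $z\in X$ solve $B_0(z,(v,q))=\ell(v)$ for all $(v,q)\in X$. By Lemma \ref{lem:reg} and polynomial approximation, some $z_0\in X_0$ satisfies $\|z-z_0\|_X\lesssim H^s$. Then $\ell(e)=B_0(z-z_0,(I-S_0)y)\lesssim H^s\|y\|_X$.

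For (c), let $y=(v,q)$. The velocity is split as $v_0:=\cI_Hv$ and $v_i:=F(\chi_i(v-v_0))\in V_i$. These sum to $v$. Since $\|v-v_0\|\lesssim H|v|_1$, we have $\sum_i|v_i|_1^2\lesssim\kappa^2|v|_1^2$.

Let $q_0\in Q_0$ be the $L^2$ projection of $q$ onto $Q_0+\R$. For each coarse hat function $\Phi$, the function $\Phi(q-q_0)$ has mean zero on a coarse vertex star. Solving a divergence equation on each star (Lemma \ref{lem:star}) and summing, we obtain $w\in V$ with
\[
\Div w=q-q_0,\qquad|w|_1+H^{-1}\|w\|\lesssim\|q\|.
\]
Let $\phi_\nu^*:=((d+2)\phi_\nu-1)1_{\sigma_\nu}$ be the dual basis of \cite{Wohl} on $\cT_h$. Direct calculation gives $(\phi_\nu^*,\phi_\mu)=\delta_{\nu\mu}(1,\phi_\nu)$ and $\sum_\nu\phi_\nu^*=1$. Hence
\[
\mathcal G g:=\sum_\nu\frac{(g,\phi_\nu^*)}{(1,\phi_\nu)}\phi_\nu
\]
is an $L^2$-bounded projection onto $Q_h+\R$ that preserves integrals. The function $q_i:=\mathcal G\Div(\chi_iw)$ has mean zero and vanishes outside $\cL^2(\supp\chi_i)$, so $q_i\in Q_i$. Finally, $\sum_{i\ge1}q_i=q-q_0$ and $\sum_i\|q_i\|^2\lesssim\kappa^2\|q\|^2$.
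\end{proof}

\begin{remark}[Constructing the subdomains]\label{rem:construct}
Suppose that $\cT_h$ is quasi-uniform, and that $\Omega_i$ contains a non-overlapping subdomain $D_i$ together with $m\ge3$ layers of fine elements around it. Mollify the indicator functions of the $D_i$ at a small multiple of the scale $mh$, and divide by their sum. The resulting $\chi_i$ satisfy \eqref{eq:layers}, with $\delta$ proportional to $mh$.

Condition \eqref{eq:localinfsup} is the usual stability of the Taylor--Hood pair on $\Omega_i$. It holds if the $\Omega_i$ are Lipschitz with bounded divergence constants and each fine element of $\Omega_i$ has a vertex in the open set $\Omega_i$. To see this, apply the construction of $F$ to the submesh.
\end{remark}

\section{Conditions under which Assumption \ref{ass:pres} (the pressure condition) holds}\label{sec:pres}

We keep the setting of \S\ref{sec:spaces}. With $\epsilon$ as in \eqref{eq:eps}, the triangle inequality and the inner product with $p$ give
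\begin{equation}\label{eq:two}
\|q_0\|\lesssim\epsilon+(1+\lambda)\|p\|,\qquad
\lambda\|p\|^2+\sum_{i=1}^N\|\Pi_ip\|^2+(q_0,p)\le\epsilon\|p\|.
\end{equation}

\subsection{Small relative overlap}\label{sec:small}

Let $D_i\subset\Omega_i$, $1\le i\le N$, partition $\Omega$ into nonempty unions of coarse elements. An \emph{interface} is the union of the coarse faces shared by two given $D_i$. If $d=3$, we assume that every nonempty interface contains two coplanar coarse faces whose common edge lies in no other coarse face of any $\partial D_k$. A conforming partition into boxes has this property. If $d=2$, no condition is needed.

Let $Q_0^+$ be the span of $Q_0$ and the indicator functions $1_{D_i}$. The next lemma is a version of the stability of enriched Taylor--Hood elements \cite{BCGG}. The enrichment is used only in the proof.

\begin{lemma}\label{lem:enriched}
For all $q\in Q_0^+$, we have $\min_{m\in\R}\|q-m\|\lesssim\sup_{v\in V_0}b(v,q)/|v|_1$.
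\end{lemma}

\begin{proof}
For each interface $\Gamma$, take the edge just described, or any edge of $\Gamma$ if $d=2$. Let $\beta_\Gamma\in V_0$ be its quadratic bubble times the normal to $\Gamma$, scaled to have unit flux through $\Gamma$. It has no flux through any other interface. For $v\in V$ put
\[
F_1v:=\cI_Hv+\sum_\Gamma\beta_\Gamma\int_\Gamma(v-\cI_Hv)\cdot n.
\]
Then $b(v-F_1v,1_{D_i})=0$ for all $i$. The trace inequality and scaling give $|F_1v|_1+H^{-1}\|v-F_1v\|\lesssim|v|_1$. Divergences of fields in the range of $\mathcal E_H$ have mean zero on each coarse element. So, by \eqref{eq:E} on $\cT_H$, the map $F_1+\mathcal E_H(I-F_1)$ is a bounded Fortin operator for the pair $(V_0,Q_0^+)$.
\end{proof}

Let $O$ be the set of points lying in at least two subdomains, and let
\[
\vartheta:=\max_{K\in\cT_H}|O\cap K|/|K|.
\]
If each $\Omega_i$ lies within distance $\lesssim\delta$ of $D_i$, then $\vartheta\lesssim\delta/H$.

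\begin{lemma}\label{lem:small}
There is $\vartheta_0\gtrsim1$ such that, if $\vartheta\le\vartheta_0$, then Assumption \ref{ass:pres} holds with a constant $\lesssim1$.
\end{lemma}

\begin{proof}
Let $m_i$ be the mean of $p$ over $\Omega_i$, and let $k:=\sum_i1_{\Omega_i}\ge1$. By the definition of $\epsilon$,
\[
(k+\lambda)p=\sum_im_i1_{\Omega_i}-q_0+g\quad\text{with }\|g\|\le\epsilon.
\]
Put $p^+:=(1+\lambda)^{-1}(\sum_im_i1_{D_i}-q_0)\in Q_0^+$. Outside $O$ we have $|p-p^+|\le|g|$, while on $O$
\[
|p-p^+|\le|g|+2\sum_i|m_i|1_{\Omega_i}+\frac{2|q_0|}{1+\lambda}.
\]
Each $\Omega_i$ contains a coarse element and meets boundedly many, so $|O\cap\Omega_i|\lesssim\vartheta|\Omega_i|$. Also $\sum_im_i^2|\Omega_i|\lesssim\|p\|^2$. Norm equivalence for linear polynomials gives $\|q_0\|^2_{L^2(O)}\lesssim\vartheta\|q_0\|^2$. With the first bound in \eqref{eq:two}, these estimates yield
\[
\|p-p^+\|\lesssim\epsilon+\vartheta^{1/2}\|p\|.
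\]
Apply Lemma \ref{lem:enriched} to $p^+-\alpha q_0$. Since $p-\alpha q_0$ has mean zero,
\[
\|p-\alpha q_0\|\lesssim\|p-p^+\|+\sup_{v\in V_0}\frac{b(v,p^+-\alpha q_0)}{|v|_1}
\lesssim\epsilon+\vartheta^{1/2}\|p\|.
\]
Finally, $\|p\|\le\epsilon+\|p-\alpha q_0\|$. This is trivial for $\alpha=0$. For $\alpha=1$ it follows from $\|p\|^2=(q_0,p)+(p-q_0,p)$ and \eqref{eq:two}. The term $\vartheta^{1/2}\|p\|$ can be absorbed when $\vartheta$ is small.
\end{proof}

\subsection{Arbitrary relative overlap}

\begin{lemma}\label{lem:any}
Suppose that every $q\in Q_0$ equals $\Div v$ for some $v\in V_0$ with $|v|_1\lesssim\|q\|$. Then Assumption \ref{ass:pres} holds with a constant $\lesssim\kappa^2$.
\end{lemma}

\begin{proof}
Let $\overline p$ be the $L^2$ projection of $p$ onto $Q_0$. The hypothesis gives $\|\overline p-\alpha q_0\|\lesssim\epsilon$. Since $(q_0,p)=(q_0,\overline p)$, the bounds \eqref{eq:two} imply
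\[
\lambda\|p\|^2+\sum_{i=1}^N\|\Pi_ip\|^2+\alpha\|q_0\|^2\lesssim\epsilon^2+(1+\lambda)\epsilon\|p\|.
\]
If $\lambda\ge1$, this gives $\|p\|\lesssim\epsilon$. If $\lambda\le1$, split $p$ by Assumption \ref{ass:coarse}(c) and take the inner product with $p$ to obtain
\[
\|p\|^2\lesssim\kappa^2\Big(\|\overline p\|^2+\sum_{i=1}^N\|\Pi_ip\|^2\Big)
\lesssim\kappa^2\big(\epsilon^2+\epsilon\|p\|\big).
\]
Thus $\|p\|\lesssim\kappa^2\epsilon$.
\end{proof}

The hypothesis holds if $d=2$ and $\cT_H$ is the barycentric refinement of a shape-regular mesh. On such meshes, $V_0$ is inf-sup stable with the space of all discontinuous piecewise-linear functions of mean zero \cite{AQ}. The divergence therefore maps $V_0$ onto that space and has a bounded right inverse.

\section{Rigorous statement of Corollary \ref{cor:informal}}\label{sec:cor}

\begin{corollary}[Theorems \ref{thm:main} and \ref{thm:NS} applied to Taylor--Hood elements]\label{cor:TH}\

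\textbf{(The domain and spaces.)} Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polyhedron and let $0<s<1/2$. Let $X_0\subset X_h$ be the Taylor--Hood spaces of \S\ref{sec:spaces}.

\textbf{(The subdomains.)} Let the $\Omega_i$ be interiors of unions of fine elements, satisfying Assumption \ref{ass:sub} and \eqref{eq:layers}. Suppose that one of the following holds.

(A) The subdomains are as in \S\ref{sec:small}, and $\vartheta\le\vartheta_0$.

(B) $d=2$, the coarse mesh is a barycentric refinement, and $H/\delta\le\kappa_0$.

\textbf{(The result for Stokes and elasticity.)} There are $C,H_0>0$, depending only on $\Omega$, $s$, the mesh constants, the constant in Assumption \ref{ass:sub}, and in case (B) on $\kappa_0$, such that the following holds. If $H\le H_0$ or $\Omega$ is simply connected, then $\Pad$ and $\Phy$ satisfy \eqref{eq:main} for all $t\in[0,1]$. They satisfy \eqref{eq:gmres} with $n$ depending only on $C$ and an upper bound for $H/\delta$.

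\textbf{(The result for Navier--Stokes.)} Let $w\in H^1(\Omega)^d$, and let
\[
c(u,v)=((w\cdot\nabla)u,v)\quad\text{or}\quad c(u,v)=((w\cdot\nabla)u+(u\cdot\nabla)w,v),
\]
where the viscosity has been absorbed into $w$. Suppose that the continuous problem for $B^c$ is well posed. Then the same conclusions hold for $B^c$ provided that $H^s(H/\delta)^4\le c_1$. Here $c_1>0$ depends additionally on $\|w\|_{H^1}$ and the inf-sup constant of $B^c$.
\end{corollary}

\begin{proof}
Assumptions \ref{ass:fine} and \ref{ass:coarse} hold by Lemmas \ref{lem:fine} and \ref{lem:coarse}. Assumption \ref{ass:pres} holds by Lemma \ref{lem:small} in case (A) and by Lemma \ref{lem:any} in case (B). So Theorem \ref{thm:main} applies.

H\"older's inequality and $H^1\subset L^6$ give $|c(u,v)|\lesssim\|w\|_{H^1}|u|_1\|v\|_{L^3}$. Integrating by parts in $((w\cdot\nabla)u,v)$ first gives instead $|c(u,v)|\lesssim\|w\|_{H^1}\|u\|_{L^3}|v|_1$. Since $H^{1-s}\subset L^3$ for $d\le3$ and $s<1/2$, condition \eqref{eq:c} holds and Theorem \ref{thm:NS} applies.
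\end{proof}

\appendix

\section{From the resolvent bound to GMRES}\label{app:gmres}

The following use of polynomial approximation is classical; see \cite{Nev}.

\begin{lemma}\label{lem:gmres}
Given $K_1,K_2\ge1$, there is a real polynomial $\varphi$ with $\varphi(0)=1$ and the following property. If $P$ is an operator on a finite-dimensional real Hilbert space with $\|P\|\le K_1$ and $\|(P+\lambda)^{-1}\|\le K_2$ for all $\lambda\ge0$, then $\|\varphi(P)\|\le1/2$. In particular, \eqref{eq:gmres} holds with $n=\deg\varphi$.
\end{lemma}

\begin{proof}
Complexifying the space does not change operator norms. Let
\[
\Sigma:=\big\{z\in\mathbb C:\ |z|\le K_1+1,\ \dist(z,(-\infty,0])\ge1/(2K_2)\big\}.
\]
Neumann series show that $\|(z-P)^{-1}\|\le2K_2$ for every $z$ outside the interior of $\Sigma$. The set $\Sigma$ is compact, has connected complement, and does not contain $0$. Runge's theorem, applied to $1/z$, gives a polynomial $r$ such that $\varphi(z):=1-zr(z)$ satisfies $|\varphi|\le\pi/(2K_2|\partial\Sigma|)$ on $\Sigma$. Since $\Sigma$ is symmetric about the real axis, we may replace the coefficients of $\varphi$ by their real parts. The Cauchy integral over $\partial\Sigma$ gives $\|\varphi(P)\|\le1/2$. By the minimising property of GMRES, $\|r^j\|\le\|\varphi(P)^{\lfloor j/n\rfloor}r^0\|$.
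\end{proof}

\section{Recap of results about Lipschitz domains}\label{app:facts}

For $d=2$, potentials are scalar and $\curl\psi:=(\partial_2\psi,-\partial_1\psi)$. We use two results that can be found in \cite[\S\S3--4]{CM}. First, a bounded connected Lipschitz domain $\omega$ has a finite divergence constant. Second, if $\omega$ is simply connected, every divergence-free $z\in H^1_0(\omega)^d$ equals $\curl\psi$ with $\psi\in H^2_0(\omega)$ and $\|\nabla^2\psi\|\le C|z|_1$. If $\omega$ is star-shaped with respect to a ball of radius $\varrho$, both constants are bounded in terms of $\diam\omega/\varrho$.

\begin{lemma}[The auxiliary subdomains]\label{lem:cover}
There is $L_0\in(0,\infty]$, infinite if $\Omega$ is simply connected, such that for $0<L<L_0$ there are open sets $\omega_\ell\subset\Omega$ and Lipschitz functions $\theta_\ell\ge0$ with the following properties. All constants depend only on $\Omega$.

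(a) The $\omega_\ell$ have bounded overlap and bounded divergence constants.

(b) $\sum_\ell\theta_\ell=1$ on $\Omega$, $|\nabla\theta_\ell|\le C/L$, and $\theta_\ell V\subset H^1_0(\omega_\ell)^d$.

(c) Every divergence-free $z\in H^1_0(\omega_\ell)^d$ equals $\curl\psi$ with $\psi\in H^2_0(\omega_\ell)$ and $\|\nabla^j\psi\|\le CL^{2-j}|z|_1$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
Let $L$ be below the size of the Lipschitz charts of $\Omega$. Cover $\partial\Omega$ by coordinate cylinders of height $L$ and radius a small multiple of $L$, centred on $\partial\Omega$. Cover the rest of $\Omega$ by interior balls whose radius is a smaller multiple of $L$. Choosing the centres from maximal separated sets, we can arrange that these sets have bounded overlap and that their concentric halves still cover $\overline\Omega$. Let the $\omega_\ell$ be their intersections with $\Omega$, and let $\theta_\ell$ be a subordinate partition of unity. Each $\omega_\ell$ is star-shaped with respect to a ball of radius comparable to $L$. The claims follow from the results above and the Poincar\'e inequality.

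If $\Omega$ is simply connected and $L$ exceeds the size of the charts, use the single set $\omega_1=\Omega$ with $\theta_1=1$.
\end{proof}

\begin{lemma}[Vertex stars]\label{lem:star}
The divergence constant of a vertex star in a conforming simplicial mesh of $\Omega$ is bounded in terms of the shape-regularity constant.
\end{lemma}

\begin{proof}
The star consists of boundedly many simplices connected through common faces. Match the integral of the data on each simplex using normal face bubbles along a spanning tree. Then solve for the remainder on each simplex separately.
\end{proof}

\begin{lemma}[Stokes regularity]\label{lem:reg}
Let $0<s<1/2$ and let $\ell$ be a functional of norm one on $H^{1-s}_0(\Omega)^d$. The solution $(z,\pi)\in X$ of $B_0((z,\pi),(v,q))=\ell(v)$ for all $(v,q)\in X$ satisfies $\|z\|_{H^{1+s}(\Omega)}+\|\pi\|_{H^s(\Omega)}\le C(\Omega,s)$.
\end{lemma}

\begin{proof}[References for the proof]
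See \cite{Dauge} for polygons and polyhedra, and \cite{MW} for general Lipschitz domains. Since $\Div z=0$, the two choices of $a$ give the same solution.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AQ} D.~N. Arnold and J. Qin, Quadratic velocity/linear pressure Stokes elements, in \emph{Advances in Computer Methods for Partial Differential Equations VII}, IMACS, 1992.
\bibitem{BJ} C.~S. Ballantine and C.~R. Johnson, Accretive matrix products, \emph{Linear Multilinear Algebra} 3 (1975).
\bibitem{BGL} M. Benzi, G.~H. Golub, and J. Liesen, Numerical solution of saddle point problems, \emph{Acta Numer.} 14 (2005).
\bibitem{BCGG} D. Boffi, N. Cavallini, F. Gardini, and L. Gastaldi, Local mass conservation of Stokes finite elements, \emph{J. Sci. Comput.} 52 (2012).
\bibitem{CPW} M. Cai, L.~F. Pavarino, and O.~B. Widlund, Overlapping Schwarz methods with a standard coarse space for almost incompressible linear elasticity, \emph{SIAM J. Sci. Comput.} 37 (2015).
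\bibitem{CW} X.-C. Cai and O.~B. Widlund, Domain decomposition algorithms for indefinite elliptic problems, \emph{SIAM J. Sci. Statist. Comput.} 13 (1992).
\bibitem{CM} M. Costabel and A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, \emph{Math. Z.} 265 (2010).
\bibitem{Dauge} M. Dauge, Stationary Stokes and Navier--Stokes systems on two- or three-dimensional domains with corners. Part I, \emph{SIAM J. Math. Anal.} 20 (1989).
\bibitem{DST} L. Diening, J. Storn, and T. Tscherpel, Fortin operator for the Taylor--Hood element, \emph{Numer. Math.} 150 (2022).
\bibitem{DW} C.~R. Dohrmann and O.~B. Widlund, An overlapping Schwarz algorithm for almost incompressible elasticity, \emph{SIAM J. Numer. Anal.} 47 (2009).
\bibitem{GS} J. Galkowski and E.~A. Spence, Convergence theory for two-level hybrid Schwarz preconditioners for high-frequency Helmholtz problems, arXiv preprint, January 2025.
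\bibitem{GST} J. Galkowski, E.~A. Spence, and P.-H. Tournier, Two-level hybrid Schwarz preconditioners with preasymptotic piecewise-polynomial coarse spaces for the high-frequency Helmholtz equation, arXiv:2610.11774, 2026.
\bibitem{HHK} A. Heinlein, C. Hochmuth, and A. Klawonn, Monolithic overlapping Schwarz domain decomposition methods with GDSW coarse spaces for incompressible fluid flow problems, \emph{SIAM J. Sci. Comput.} 41 (2019).
\bibitem{KM} G. Kanschat and Y. Mao, Multigrid methods for $H^{\rm div}$-conforming discontinuous Galerkin methods for the Stokes equations, arXiv:1501.06021, 2015.
\bibitem{KP98} A. Klawonn and L.~F. Pavarino, Overlapping Schwarz methods for mixed linear elasticity and Stokes problems, \emph{Comput. Methods Appl. Mech. Engrg.} 165 (1998).
\bibitem{KP00} A. Klawonn and L.~F. Pavarino, A comparison of overlapping Schwarz methods and block preconditioners for saddle point problems, \emph{Numer. Linear Algebra Appl.} 7 (2000).
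\bibitem{KR} S. K\"ohler and O. Rheinbach, Four-level overlapping Schwarz as multigrid coarse solver for incompressible non-Newtonian flow in complex geometries, arXiv:2606.01433, 2026.
\bibitem{Lions} P.-L. Lions, On the Schwarz alternating method. I, in \emph{First International Symposium on Domain Decomposition Methods for Partial Differential Equations}, SIAM, 1988.
\bibitem{MW} M. Mitrea and M. Wright, Boundary value problems for the Stokes system in arbitrary Lipschitz domains, \emph{Ast\'erisque} 344 (2012).
\bibitem{Nev} O. Nevanlinna, \emph{Convergence of Iterations for Linear Equations}, Birkh\"auser, 1993.
\bibitem{Schatz} A.~H. Schatz, An observation concerning Ritz--Galerkin methods with indefinite bilinear forms, \emph{Math. Comp.} 28 (1974).
\bibitem{SZ} L.~R. Scott and S. Zhang, Finite element interpolation of nonsmooth functions satisfying boundary conditions, \emph{Math. Comp.} 54 (1990).
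\bibitem{TW} A. Toselli and O. Widlund, \emph{Domain Decomposition Methods: Algorithms and Theory}, Springer, 2005.
\bibitem{Wohl} B.~I. Wohlmuth, A mortar finite element method using dual spaces for the Lagrange multiplier, \emph{SIAM J. Numer. Anal.} 38 (2000).
\end{thebibliography}

\end{document}
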